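\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[marginratio={1:1}]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BM}{\mathrm{BM}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title[The seven-loop ultraviolet residue]{The super Mumford form and the seven-loop ultraviolet residue of $N=8$ supergravity}
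\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is a long-standing question whether $N=8$ supergravity in four dimensions diverges at seven loops. We answer a worldsheet version of this question. The ambitwistor string builds from the super Mumford form a differential form on the space of null curves of genus $g$, which is conjectured to be the $g$-loop integrand of supergravity. For forward four-point scattering we sum it over spin structures in closed form, in every genus. On a general curve of genus seven we then compute its residue at infinite loop momenta. The residue is $15120$ times the kinematic factor of the counterterm $D^8R^4$ times a vacuum cohomology class. This class comes from a holomorphic three-form on the singular locus of the theta divisor and is not zero. Thus the logarithmic divergence of the integrand is not a total derivative.
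\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The super Mumford isomorphism $\lambda_{3/2}=\lambda_{1/2}^5$ \cite{Vor} turns correlation functions of ten free superfields into volume forms on the moduli space of super Riemann surfaces. Superstring perturbation theory consists in integrating these forms and adding up the spin structures. D'Hoker and Phong carried out the odd integration and the sum in genus two \cite{DP}, and there is a conjectural four-point integrand in genus three \cite{GMS}. Schwarz's extension of the super Mumford form to the Sato Grassmannian \cite{Sch}, whose Neveu--Schwarz invariance was proved by Maxwell and Voronov \cite{MV}, is motivated by the hope of calculating in high genus. Here we make one such calculation, by other methods, in a case where the outcome was not known.

We work with the infinite tension form of the theory, the type II ambitwistor string of Mason and Skinner \cite{MS}. Adamo, Casali and Skinner \cite{ACS} proposed that its genus $g$ integrand computes the $g$-loop amplitudes of maximal supergravity. The proposal has been tested at one and two loops \cite{GMMT,GM}. The integrand lives on the space of \emph{null curves}: vector-valued differentials $P$ on a curve $C$ which satisfy the scattering equation $P^2=0$. The residues of $P$ are the external momenta, and its periods are the loop momenta.

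The main open problem about these amplitudes concerns four dimensions. There the symmetries of $N=8$ supergravity first allow a counterterm, $D^8R^4$, at seven loops \cite{BG,BEF,BHSV}. An allowed counterterm need not occur: its analogue in $N=5$ supergravity is absent \cite{BDD}. Bern et al.\ \cite{B18} showed that $D^8R^4$ does occur at five loops in dimension $24/5$. In four dimensions, on the other hand, some unitarity cuts have unexpectedly good behavior at infinity \cite{HT,EHPT}, while others have poles of high order there \cite{BHT}. Neither fact decides the matter, because a divergence depends on the integrand only modulo total derivatives. The seven-loop case is listed as unknown in the recent account \cite{DS}.

The goal of this paper is to compute the divergent part of the genus seven integrand modulo total derivatives. We consider forward scattering of four scalars with Mandelstam variable $s$. The matrix element of $D^8R^4$ for this process is a nonzero multiple of $s^8$. On a fixed curve of genus seven the integrand is $s^8\,\Omega$, where $\Omega$ is a form of top degree on the space of null curves modulo rescalings. At infinite loop momenta the two pairs of external particles decouple, one after the other, and a null curve without punctures remains. Each step defines a topological residue map $\partial$, which kills exact forms. Our main result, Theorem~\ref{main}, is that for a general curve
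\[
\partial\partial[\Omega]=\pm\,140\cdot108\;[\Omega_{\mathrm{vac}}],\qquad [\Omega_{\mathrm{vac}}]\neq0 .
\]
Here $\Omega_{\mathrm{vac}}$ is the form that remains when the soft factors of the four particles are removed. It is invariant under rescaling of the loop momenta, so it describes a logarithmic divergence.

This is the worldsheet counterpart of the procedure of \cite[Section V]{B18}: expand at large loop momenta, cut all propagators of the vacuum graph, and integrate by parts. A trivalent vacuum graph is replaced here by a smooth curve. We do not prove the proposal of \cite{ACS}, and we do not integrate over the moduli of $C$ or over a real contour. So the theorem is not by itself a proof that the Feynman integrals diverge. It shows that no enhanced cancellation takes place in the integral over the loop momenta and the punctures on a general worldsheet.

The proof has three parts. First, Theorem~\ref{spin} evaluates the sum over spin structures in every genus as a product of four determinants. We place the odd moduli at the zeros of one component of $P$ and apply Riemann's quartic identity. This idea comes from the light-cone and unitary gauges of the superstring \cite{Man,VV,LP}; the formulas of Voronov and Schwarz likewise evaluate the super Mumford form with the help of a single section. Second, each solution of the scattering equations has a pole of order three at infinity, but the sum over solutions has only a simple pole. Its residue is given by an identity for orthogonal matrices, Lemma~\ref{matrix}, which produces the numbers $140=2\cdot70$ and $108=2\cdot54$. Third, the vacuum class is nonzero by Hodge theory. Remark~\ref{lower} compares our coefficient with the known four- and five-loop divergences.

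\subsection*{Conventions}
We work over $\CC$. The curve $C$ is smooth, projective and marked, of genus $g\ge2$. We write $K$ for the canonical class, $\omega_1,\dots,\omega_g$ for the normalized differentials, $R$ for the Riemann class, $E$ for the prime form, and $\sigma$ for Fay's nowhere vanishing $g/2$-differential \cite{Fay}. A half-integer characteristic $\delta$ has theta function $\theta_\delta$ and spin bundle $L_\delta$, and $\theta=\theta_0$. Finite sets of points are identified with divisors and, inside theta functions, with their Abel images. We put
\[
f(X)=\prod_{x\in X}f(x),\quad E(X)=\prod_{i<j}E(x_i,x_j),\quad E(X,Y)=\prod_{x\in X,\,y\in Y}E(x,y),
\]
and $[X]=\det\omega_i(x_j)$ if $|X|=g$. The letter $c$ denotes nonzero constants depending only on the marked curve. Signs that depend on orderings are written $\pm$, and $\doteq$ means equality up to a fourth root of unity. Homology has complex coefficients, and $H^{\BM}$ is Borel--Moore homology.

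\section{Null curves and their integrand}

\begin{definition}
A \emph{null curve with four punctures} $Z=z+z'+y+y'$ is a quadruple $P=(p^+,p^-,u,v)$ of meromorphic differentials such that
\[
P^2:=p^+p^--uv=0 .
\]
We require $u$ and $v$ to be holomorphic. The only poles of $p^+$ are simple poles at $z,z'$ with residues $\kappa_1,-\kappa_1$, and those of $p^-$ are simple poles at $y,y'$ with residues $\kappa_2,-\kappa_2$. A \emph{null curve with two punctures} $y,y'$ is defined in the same way with $p^+$ holomorphic. In a \emph{vacuum curve} all four differentials are holomorphic.
\end{definition}

The four punctures describe forward scattering in four dimensions, with $s=\kappa_1\kappa_2$. A \emph{base point} is a common zero of the four components. If there is none, $P$ maps $C$ to the quadric $\PP^1\times\PP^1$, so that
\begin{equation}\label{spinors}
p^+=\lambda_1\tilde\lambda_1,\quad u=\lambda_1\tilde\lambda_2,\quad v=\lambda_2\tilde\lambda_1,\quad p^-=\lambda_2\tilde\lambda_2
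\end{equation}
for two base point free pencils $\lambda,\tilde\lambda$. Their degrees form the \emph{bidegree} of $P$.

The ten worldsheet fermions are grouped into five independent complex fermions $\psi_j,\psi_j^*$. The correlator of one of them, with $\psi$ inserted on $X$ and $\psi^*$ on $Y$, is
\[
\pm\,\theta_\delta(X-Y)\,E(X)E(Y)/E(X,Y)
\]
if $|X|=|Y|$, and zero otherwise. Integration over the odd moduli inserts the supercurrent at $2g+2$ points and divides by the superghost determinant. The super Mumford isomorphism identifies the line containing the result with one that does not depend on $\delta$. We take as our definition the standard bosonized expression for this integrand, in which the GSO projection adds all spin structures with the same sign \cite{VV,ACS,GM}. Factors depending only on $C$ are omitted.

\begin{definition}
Let $S$ be a set of $2g+2$ points, and put
\[
\Gamma_\delta=\theta_\delta(S-Z-2R)\,\frac{E(S)E(Z)\sigma(S)^2}{E(S,Z)\sigma(Z)^2}.
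\]
The \emph{chiral integrand} of a null curve with four punctures is $I=\sum_\delta I_\delta$, where
\[
I_\delta=\frac1{\Gamma_\delta}\Big\langle\prod_{x\in S}\big(p^+\psi_1+p^-\psi_1^*+u\psi_2-v\psi_2^*\big)(x)\;\psi_3(z)\psi_3^*(z')\,\psi_4(y)\psi_4^*(y')\Big\rangle_\delta .
\]
\end{definition}

The polarizations lie in the six extra dimensions, so the external particles are scalars. The fifth fermion contributes $\theta_\delta(0)$, and we may discard those $\delta$ for which this vanishes. The integrand is a one-form in each puncture. Up to sign, it is symmetric under $(p^+,z,z')\leftrightarrow(p^-,y,y')$.

\begin{lemma}\label{support}
Each $I_\delta$ is independent of $S$. It vanishes unless $P$ is base point free of bidegree $(g+1,g+1)$.
\end{lemma}

\begin{proof}
In each $x\in S$ the correlator is a section of $K\otimes L_\delta(Z)$. It has no pole at another point of $S$, because the residue there is a multiple of $P^2$. It is also alternating. The same is true of $\Gamma_\delta$, and $h^0(K\otimes L_\delta(Z))=|S|$. Hence the quotient does not depend on $S$.

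If $P$ has a base point, put it in $S$ to get $I_\delta=0$. Otherwise use the $SO(4)$ invariance of the correlator to replace $\lambda_2,\tilde\lambda_2$ in \eqref{spinors} by general members of the two pencils, and let $S$ consist of their zeros. Then $\Gamma_\delta$ is a nonzero multiple of $\theta_\delta(0)$. No $\psi_1^*$ occurs, so no $\psi_1$ contributes. The zeros of $\lambda_2$ carry $\psi_2$ and those of $\tilde\lambda_2$ carry $\psi_2^*$, so their numbers must agree.
\end{proof}

To define the measure, let $P$ and $Z$ vary with fixed residues and without the equation $P^2=0$. Then $P^2$ is a section of the vector bundle with fiber $H^0(K^2(Z))$. We trivialize its determinant by a fixed basis of $H^0(K^2)$ and the residues at the punctures. Let $d\ell$ be the product of the differentials of the $4g$ periods of $P$ over the $A$-cycles. The Poincar\'e residue
\[
dm=d\ell\prod_{x\in Z}dx\Big/d(P^2)
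\]
is a form of top degree on the space of null curves, for any number of punctures. The \emph{supergravity integrand} is $I^2\,dm$. It does not depend on the local coordinates at the punctures.

\section{The sum over spin structures}

Let $P$ have four punctures, and suppose that $\varpi=p^-$ has $2g$ simple zeros $Q$. The equation $P^2=0$ shows that $z,z'\in Q$ and that $uv$ vanishes on the rest of $Q$. By Lemma~\ref{support}, we need only consider the case
\[
Q=A+B+z+z',\qquad |A|=|B|=g-1,\qquad u|_A=0,\quad v|_B=0 .
\]
Choose lifts of the points with $Q-y-y'=2R$ in $\CC^g$. We use two formulas from \cite{Fay}:
\begin{gather}
\theta(X-y-R)=c\,[X]\,\frac{E(X,y)\sigma(y)}{E(X)\sigma(X)}\qquad(|X|=g),\label{fay1}\\
\varpi(x)=k\,\frac{E(x,Q)\sigma(x)^2}{E(x,y)E(x,y')},\label{fay2}
\end{gather}
where $k\neq0$ is independent of $x$. Put
\[
\fw=k^{2g-2}\sigma(y)^2\sigma(y')^2/\sigma(Q)^2 .
\]
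This factor is holomorphic and nonzero as long as $\varpi$ is a nonzero section of $K(y+y')$, even when its zeros and poles collide.

\begin{theorem}\label{spin}
In every genus, the chiral integrand is
\[
I=\pm c\,s^2\,\fw\,[A+z]\,[A+z']\,[B+z]\,[B+z']\;\frac{v(A)\,u(B)}{\varpi'(A+B)} .
\]
\end{theorem}

\begin{proof}
Take $S=A+B+x+x'+x_1+x_2$, and let $x_1\to z$ and $x_2\to z'$. The zeros of $1/\Gamma_\delta$ select the poles of $p^+$. This inserts $\kappa_1^2\psi_1(z)\psi_1(z')$ and removes $x_1,x_2,z,z'$ from $\Gamma_\delta$. Since $\varpi$ vanishes on $A+B$, the two necessary factors $\psi_1^*$ come from $x$ and $x'$. Consequently $A$ carries $v\psi_2^*$ and $B$ carries $u\psi_2$. The theta function $\theta_\delta(x+x'-z-z')$ of the first fermion cancels the one in $\Gamma_\delta$. Letting $x\to z$ and $x'\to z'$, we obtain
\[
I=\pm\kappa_1^2\,\varpi'(z)\varpi'(z')\,v(A)u(B)\,
\frac{E(Q,y+y')\,\sigma(y+y')^2}{E(Q)E(y,y')^2\sigma(Q)^2}\,
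\frac{E(A)E(B)}{E(A,B)E(z,z')}\;\Theta,
\]
where $\Theta=\sum_\delta\theta_\delta(A-B)\theta_\delta(z-z')\theta_\delta(y-y')\theta_\delta(0)$. Riemann's quartic identity \cite{Mum}, the evenness of $\theta$, and our choice of lifts give
\[
\Theta=2^g\prod_{\pm,\pm}\theta\Big(\frac{A-B\pm(z-z')\pm(y-y')}2\Big)=2^g\prod_X\theta(X-y-R),
\]
where $X$ runs over $A+z$, $A+z'$, $B+z$, $B+z'$. By \eqref{fay1},
\[
I=\pm c\,\kappa_1^2\,\varpi'(z)\varpi'(z')\,v(A)u(B)\prod_X[X]\cdot
\frac{E(Q,y)^3E(Q,y')\,\sigma(y)^6\sigma(y')^2}{E(Q)^2E(y,y')^2\sigma(Q)^4}.
\]
Finally, \eqref{fay2} gives
\[
\kappa_2=\pm k\,\frac{E(Q,y)\sigma(y)^2}{E(y,y')},\qquad
\varpi'(Q)=\pm k^{2g}\,\frac{E(Q)^2\sigma(Q)^2}{E(Q,y+y')} .
\]
So the last fraction in $I$ equals $\pm\kappa_2^2\,\fw/\varpi'(Q)$.
\end{proof}

\section{The spaces of null curves}

From now on $C$ is a general curve of genus $7$. We use the following facts \cite{ACGH}. The curve has no $g^1_4$, no $g^2_6$, and no map of degree greater than one onto a curve of positive genus. The variety $W^1_5$ is a curve. The scheme $\Sigma=W^1_6$, which is the singular locus of the theta divisor, is a smooth projective threefold.

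The torus $T\cong(\CC^*)^3$ rescales the four components of $P$, preserving the equation $P^2=0$. Dividing by $T$ replaces differentials by their divisors. In the quotient, sending the loop momenta to infinity is the same as sending the residues to zero. We first send $\kappa_1$ to zero and then $\kappa_2$; the ratio $\kappa_1/\kappa_2$ can be changed at will by a Lorentz boost. The two steps are parallel, and we label them by $n=7,6$:
\[
\begin{array}{c|c|c|c|l}
n&\varpi&(a,b)&\kappa&\text{space $\cB_n$ of zero divisors $Q$ of $\varpi$}\\ \hline
7&p^-&(z,z')&\kappa_1&\{(y,y',Q): Q\in|K+y+y'|,\ y,y'\notin Q\}\\
6&p^+&(y,y')&\kappa_2&|K|
\end{array}
\]
In both cases $\cB_n$ is smooth and $\deg Q=2n$.

\begin{definition}
Let $\bar N_n\subset\cB_n\times C^2\times|K|^2$ be the set of $(Q,a,b,[u],[v])$ with
\[
a+b\le Q\le\dv u+\dv v+a+b .
\]
Its \emph{boundary} is given by $Q\le\dv u+\dv v$, and $N_n$ is the complement of the boundary. Let $N_5=\{(Q,[u],[v])\in|K|^3: Q\le\dv u+\dv v\}$.
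\end{definition}

The fourth component of $P$ is recovered as $uv/\varpi$. Thus $N_7$, $N_6$ and $N_5$ are the spaces of null curves with four, two and no punctures modulo $T$, where two simple poles are allowed to merge into a double pole. The boundary is the locus where $uv/\varpi$ loses its poles. Forgetting $a$ and $b$ maps it properly to $N_{n-1}$. The connecting homomorphism, followed by this map and divided by $2\pi i$, is a map
\[
\partial\colon H^{\BM}_{n+2}(N_n)\longrightarrow H^{\BM}_{n+1}(N_{n-1}).
\]
Let $N_5^\circ\subset N_5$ be the open set of base point free vacuum curves of bidegree $(6,6)$.

\begin{definition}
The \emph{ultraviolet residue} of a class in $H^{\BM}_9(N_7)$ is the restriction to $N_5^\circ$ of its image under $\partial\partial$.
\end{definition}

We compute on covers of $\cB_n$. Let $\cC_n$ parametrize the decompositions $Q=A+B+a+b$ with $\deg A=\deg B=n-1$, and let $\cP_n$ parametrize the decompositions $Q=J+J'$ with $\deg J=\deg J'=n$. Both are pulled back from addition maps of symmetric powers of $C$. So they are local complete intersections, finite and flat over $\cB_n$. They are smooth in codimension one, since a general nonreduced $Q$ is an ordinary tangent hyperplane section. Hence they are normal.

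Let $X_n\subset\cC_n\times|K|^2$ be defined by $u|_A=0$ and $v|_B=0$. It is finite over $\bar N_n$. By Lemma~\ref{support}, the integrand is supported on the image of $X_7$. Two parts of the boundary of $X_n$ will matter:
\[
D_+=\{u|_{A+a}=0,\ v|_{B+b}=0\},\qquad D_-=\{u|_{A+b}=0,\ v|_{B+a}=0\}.
\]
They come with the maps $\pi_\pm\colon X_n\to\cP_n$ given by $J=A+a$ and by $J=A+b$, respectively.

\begin{lemma}\label{dim}
The locus $h^0(B)=2$ in $\cC_7$ has dimension at most $7$. Its subloci $a=b$ and $h^0(A)=2$ have dimension at most $6$. The same holds with $A$ and $B$ exchanged. The space $X_7$ is a reduced local complete intersection of dimension $9$, birational to $\cC_7$.
\end{lemma}

\begin{proof}
Suppose $h^0(B)=2$. Such $B$ form a family of dimension $4$. The section $\varpi$ of $K-B+y+y'$ does not come from $K-B$, so $h^0(B-y-y')=1$ by Riemann--Roch. Since $y\notin B$, this leaves one parameter for $(y,y')$. The divisor $A+a+b$ moves in the net $|K-B+y+y'|$, which gives $7$ parameters in all. This net has at most one base point, so its general member is reduced. That settles the sublocus $a=b$.

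If also $h^0(A)=2$, there is likewise an effective $G\sim A-y-y'$ of degree $4$. Both $G+y+y'\sim A$ and $G+a+b\sim K-B$ move in pencils. So the net $|K-G|$ separates neither $y+y'$ nor $a+b$. If this net is base point free, it is birational onto its image, and there are finitely many such pairs. If it has a base point, then $G$ lies in a member of a $g^1_5$; so $G$ has $2$ parameters, and each pair has at most one. In both cases $(G,y,y',a,b)$ has at most $4$ parameters. The choice of $A$ and $B$ in their pencils adds $2$.

Finally, $X_7$ is cut out by $12$ equations in $\cC_7\times|K|^2$, and $\dim\cC_7=9$. It is isomorphic to $\cC_7$ away from the above loci, whose preimages have dimension at most $8$.
\end{proof}

Let $X_6'\subset X_6$ be the open set where $h^0(A)=h^0(B)=1$ and neither $u$ nor $v$ is proportional to $\varpi$. It is an $\Aff^2$-bundle over an open subset of $\cC_6$, with fiber coordinates $r,\tilde r$ defined by
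\begin{equation}\label{fiber}
u=u_0+r\varpi,\qquad v=v_0+\tilde r\varpi .
\end{equation}
Let $U\subset\bar N_6$ be the complement of the image of $X_6\setminus X_6'$. It is open, and it contains all boundary points over $N_5^\circ$. Indeed, at such a point \eqref{spinors} gives
\begin{equation}\label{gcd}
\gcd(\dv u,Q)=\dv\lambda_1,\qquad\gcd(\dv v,Q)=\dv\tilde\lambda_1 .
\end{equation}
So $A$ and $B$ are obtained by removing one point from members of base point free pencils, and any preimage in $X_6$ lies in $X_6'\cap(D_+\cup D_-)$. The ultraviolet residue therefore depends only on the restriction of the first residue to $U\cap N_6$.

Put $W=H^0(K)$ for $n=7$ and $W=H^0(K)/\CC\varpi$ for $n=6$, so that $\dim W=n$. For $J\le Q$ of degree $n$, let $d(J)$ be the determinant of $W\to H^0(K|_J)$ in local holomorphic frames. Let $H_n\subset\cP_n$ be the hypersurface $d(J)=0$.

The formulas $J=\dv u-A$ and $J'=\dv v-B$ identify the preimage of $U\cap N_6$ in $X_6$ with an open subset $H_7^\circ\subset H_7$. On it $h^0(K-J)=h^0(K-J')=1$, so $J$ and $J'$ determine $[u]$ and $[v]$. Next, $\cP_6$ is the blow-up of $\operatorname{Sym}^6C$ along the smooth locus of special divisors, and $H_6$ is its reduced exceptional divisor. Thus $H_6$ is the bundle over $\Sigma$ with fibers $|L|\times|K-L|$. Let $H_6^\circ$ be its part over the dense open set $\Sigma^\circ$ where both pencils are base point free. Then $N_5^\circ$ is an $\Aff^2$-bundle over $H_6^\circ$, again with coordinates \eqref{fiber}. In particular it is smooth of dimension $7$.

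\begin{lemma}\label{generic}
At a general point of any component of $H_n^\circ$, the divisor $Q$ is reduced, $d(J)$ vanishes to first order, $u$ has no zero on $J'$, and $v$ has no zero on $J$.
\end{lemma}

\begin{proof}
For $n=6$ this follows from the preceding description. For $n=7$, view the point in $X_6'$. It lies over a general canonical divisor $A+B+y+y'$, any six points of which are independent by the general position theorem. Hence the pencils $|B+y+y'|$ and $|A+y+y'|$ are base point free. Now $J$ and $J'$ are general members of these pencils. They are therefore reduced, and disjoint from each other and from $A+B+y+y'$. This proves all claims except the one about $d(J)$.

Since $v(y)\neq0$, no nonzero holomorphic differential vanishes on $J'+y$. By the formula for the differential of the Abel map, $J\colon\cP_7\to\operatorname{Sym}^7C$ is a submersion at our point. The divisor $d(J)=0$ in $\operatorname{Sym}^7C$ is smooth where $h^0(K-J)=1$, which finishes the proof.
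\end{proof}

\section{Soft limits}

Suppose that $Q$ is reduced. For $\omega\in W$ and $q\in Q$, put $\omega_q=\omega(q)/\sqrt{\varpi'(q)}$, and put $\omega_X=\prod_{q\in X}\omega_q$. The residue theorem for $\omega\omega'/\varpi$ shows that these coordinates embed $W$ in $\CC^Q$ as a maximal isotropic subspace for the sum of squares. For an $n$-element subset $X\subset Q$, let $\Delta_X$ be the determinant of $W\to\CC^X$. We use the fixed volume element of $H^0(K)$, divided by $\varpi$ when $n=6$. Isotropy implies
\begin{equation}\label{dual}
\Delta_X\doteq\Delta_{Q-X}.
\end{equation}
For $|A|=n-1$, let $\Delta_{A\bullet}\in W$ be the vector with coordinates $\Delta_{A+q}$. At a general point of $X_n$ we can write, in $W$,
\begin{equation}\label{ab}
u=\alpha\,\Delta_{A\bullet},\qquad v=\beta\,\Delta_{B\bullet},\qquad u_av_a=\kappa=-u_bv_b .
\end{equation}

Now work near a general point of $H_n^\circ$, with $\eps=\Delta_J$ as a local equation. After the coordinates indexed by $J'$ are multiplied by $i$, the space $W$ is for $\eps\neq0$ the graph of an orthogonal matrix $M\colon\CC^J\to\CC^{J'}$. By Cramer's rule $\eps M$ is holomorphic, and at $\eps=0$ it has rank one:
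\begin{equation}\label{rankone}
\eps M_{ba}\longrightarrow\nu_b\,\rho_a .
\end{equation}
The vectors $\nu\in\CC^{J'}$ and $\rho\in\CC^J$ are proportional to the limits of $u$ and $v$. So none of their entries vanish, by Lemma~\ref{generic}.

The map $\cC_n\to\cP_n$ given by $J=A+a$ has $n^2$ \emph{sheets} here, indexed by $(a,b)\in J\times J'$. On such a sheet
\begin{equation}\label{sheet}
\Delta_{A\bullet}\doteq\eps\,u^a,\quad\Delta_{B\bullet}\doteq\eps\,v^b,\qquad\text{where }u^a=(e_a,Me_a),\quad v^b=(M^{\mathsf T}e_b,e_b).
\end{equation}
If $u$ and $v$ have finite nonzero limits, then $\kappa$ vanishes to first order in $\eps$, and
\begin{equation}\label{ratio}
(v_au_b/\kappa)^2=-M_{ba}^2 .
\end{equation}
The $n^2$ sheets for $D_-$ are obtained by exchanging the two punctures, which replaces $\kappa$ by $-\kappa$. Put $I_7=I$.

\begin{prop}\label{soft}
For $n=7,6$, the limit $I_{n-1}=\lim_{\eps\to0}I_n/(\kappa^4v(a)u(b))$ exists and is nonzero. Up to sign it is the same on all sheets. In local coordinates with $\varpi'(a)=\varpi'(b)=1$,
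\begin{equation}\label{In}
I_n=\pm\,\fa\,\kappa^4\,\frac{v_A\,u_B}{(\alpha\beta)^2},
\end{equation}
where $\fa=c\,\kappa_2^2\,\fw\,\varpi'(Q)^{1/2}$ for $n=7$, and $\fa=c\,k^{12}\sigma(Q)^{-2}\varpi'(Q)^{1/2}$ for $n=6$, with $\varpi(x)=kE(x,Q)\sigma(x)^2$ in the second case.
\end{prop}

\begin{proof}
For $n=7$, formula \eqref{In} follows from Theorem~\ref{spin} and \eqref{ab}. For either $n$, it implies
\[
\frac{I_n}{\kappa^4v_au_b}=\pm\,\fa\,\frac{v_J\,u_{J'}}{(\alpha\beta\,v_au_b)^2}.
\]
Suppose $u\to u_*\nu$ and $v\to v_*\rho$. By \eqref{rankone} and \eqref{sheet}, the limits of $\alpha$ and $\beta$ are $u_*/\rho_a$ and $v_*/\nu_b$ up to fourth roots of unity. So the denominator tends to $\pm(u_*v_*)^4$ on every sheet. This proves the assertions about the limit.

It remains to prove \eqref{In} for $n=6$. Apply Theorem~\ref{spin} with the roles of $p^+$ and $p^-$ exchanged, so that $\varpi=p^+$. As $\kappa_1\to0$, two zeros $q,q'$ of $p^+$ tend to its poles $z\in J$ and $z'\in J'$. Since $v(z)$ and $u(z')$ stay nonzero, $q$ is a zero of $u$ and $q'$ is a zero of $v$. The zeros of $p^+$ are thus $(A+q)+(B+q')+y+y'$ with $|A|=|B|=5$. Write $u(x)=\alpha'[A+q+x]$ and $v(x)=\beta'[B+q'+x]$. In coordinates with $\varpi'=1$ on $A+B+y+y'$, the theorem reads
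\[
I_7=\pm c\,\kappa_1^2\kappa_2^4\,\fw\,\frac{v_Au_B}{(\alpha'\beta')^2}\,\frac{v(q)u(q')}{\varpi'(q)\varpi'(q')} .
\]
Let $p^+_0$ be the limiting holomorphic differential. Then $\kappa_1\varpi'(q)\to\pm p_0^+(z)^2$, and similarly at $q'$. Using $p_0^+$ as a basis vector of $H^0(K)$, we see that $\alpha'p_0^+(z)\to\pm\alpha$ and $\beta'p_0^+(z')\to\pm\beta$. In $\fw$, the factors $\sigma(z)^2\sigma(z')^2$ cancel against $\sigma(q)^2\sigma(q')^2$. Dividing by $\kappa_1^4v(z)u(z')$ gives \eqref{In}.
\end{proof}

Consider the one-parameter subgroups of $T$ which rescale one of $p^\pm$ together with one of $u,v$. They act on $dm$ with weights $-8,-6,-4$ for four, two and no punctures. They act on $I_7,I_6,I_5$ with weights $8,3,2$ in the case of $p^+$, and $8,7,2$ in the case of $p^-$. Hence
\[
s^{-8}I_7^2\,dm,\qquad\kappa_2^{-8}I_6^2\,dm,\qquad I_5^2\,dm
\]
are $T$-invariant. This is where genus seven is singled out.

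\begin{definition}
Dividing these three forms by the standard Haar form of the subtorus that fixes the residues, we obtain forms of top degree $\Omega_7,\Omega_6,\Omega_5$ on $X_7$, $X_6'$, $N_5^\circ$. We also write $\Omega=\Omega_7$ and $\Omega_{\mathrm{vac}}=\Omega_5$.
\end{definition}

The residues of $P^2$ at $a$ and $b$ are $\kappa\varpi(a)$ and $-\kappa\varpi(b)$. These two equations eliminate $da\,db$ from $dm$ and contribute the factor $-1/(\kappa^2\varpi'(a)\varpi'(b))$. The rest of $dm$ tends to the measure with two punctures fewer. The subtorus grows by one dimension, whose coordinate is a unit times $\eps^{-1}$. So \eqref{ratio} and Proposition~\ref{soft} give, on the sheet $(a,b)$,
\begin{equation}\label{leading}
\Omega_n=\pm M_{ba}^2\;\Omega_{n-1}\wedge\frac{d\eps}{\eps}\;\big(1+O(\eps)\big),
\end{equation}
\emph{with the same sign on all $2n^2$ sheets}. In particular, each sheet has a pole of order three.

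\section{The poles of the integrand}

We now compute $dm$ exactly. Once $\varpi(a)=\varpi(b)=0$, the differential $P^2/\varpi$ lies in $H^0(K(Q))$. For reduced $Q$, residues give an exact sequence
\[
0\to H^0(K)\to H^0(K(Q))\to\CC^Q\to\CC\to0 .
\]
The equations in $H^0(K)$ eliminate the periods of the component of $P$ opposite to $\varpi$. The remaining equations are $u_qv_q=0$ on $A+B$ and $u_av_a=\kappa$. This change of equations has a Jacobian $\fj$ that depends only on $\varpi$. The volume element of $W$ is $d\alpha\prod_Adu_q$ for $u$, and $d\beta\prod_Bdv_q$ for $v$. Setting $\kappa=1$, we get
\[
dm=\pm\,\fj\,\frac{\alpha\beta}{v_Au_B}\,\frac{d\alpha}\alpha\,d\varpi\quad(n=7),\qquad
dm=\pm\,\fj\,\frac{\alpha\beta}{v_Au_B}\,\frac{d\alpha}\alpha\,d\varpi\,dr\,d\tilde r\quad(n=6).
\]
Here $d\varpi$ is the volume element given by the periods of $\varpi$, times $dy\,dy'$ if $n=7$.

In particular, $\Omega_6$ is invariant under translations of $r$ and $\tilde r$, and so is $\Omega_5$ by \eqref{leading}. By \eqref{fiber}, the differentials $dr$ and $d\tilde r$ along the fibers transform like the tangent vectors $\varpi\mapsto u$ and $\varpi\mapsto v$ of $|K|$. Replacing $dr\wedge d\tilde r$ by the wedge product of these vectors turns $\Omega_6$ and $\Omega_5$ into forms $\Xi_6$ on $\cC_6$ and $\Xi_5$ on $H_6^\circ$. They have top degree and take values in $\bigwedge^2T_{|K|}$. Put $\Xi_7=\Omega_7$. Then \eqref{In} and \eqref{ab} give, for $n=7,6$,
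\begin{equation}\label{Xi}
\Xi_n=\pm\,\fb\;\frac{\prod_{q\in A}\Delta_{B+q}\prod_{q\in B}\Delta_{A+q}}{(\Delta_{A+a}\Delta_{B+a})^3}\cdot
\begin{cases}1,&n=7,\\ \Delta_{A\bullet}\wedge\Delta_{B\bullet},&n=6.\end{cases}
\end{equation}
Here $\fb$ is the form on $\cB_n$ obtained from $\kappa_2^{-8}\fa^2\fj\,d\varpi$ for $n=7$ and from $\fa^2\fj\,d\varpi$ for $n=6$. It is holomorphic and nonzero where $Q$ is reduced and $y\neq y'$, and it is the same on all sheets.

Put $d_+=d(A+a)$ and $d_-=d(A+b)$, and let $a-b$ denote a local equation of the diagonal.

\begin{prop}\label{poles}
Up to units, $d_+=d(B+b)$ and $d_-=d(B+a)$. Locally on $\cC_n$,
\[
\Xi_n=\varphi\;\frac{(a-b)^5\prod_{q\in A}d(B+q)\prod_{q\in B}d(A+q)}{d_+^3\,d_-^3},
\]
where $\varphi$ is a holomorphic section of the dualizing sheaf, with values in $\bigwedge^2T_{|K|}$ if $n=6$. On $X_7$ and on $X_6'$, the form $\Omega_n$ has poles only along $D_+\cup D_-$.
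\end{prop}

\begin{proof}
Since $\cC_n$ is normal, we may check the first two claims in codimension one. Let two points of $Q$ be at a small distance $h$. Then $\varpi'$ has order $h$ at both. Hence $\Delta_X/d(X)$ has order $h^{-1/2}$ if $X$ contains exactly one of the two points, and is a unit otherwise. With \eqref{dual}, this proves the first claim.

The factor $\fa$ has order $h$. The two residue functionals have determinant of order $1/h$ in a holomorphic frame of polar parts, so $\fj$ has order $1/h$. The function $h^2$ is a coordinate on $\cB_n$, so $d\varpi$ gains one more factor $h$ when $\cC_n$ is ramified. The powers of $h$ in \eqref{Xi} are therefore as follows.
\[
\begin{array}{l|c|c|c|c}
\text{colliding points}&\fb&\text{numerator}&(\Delta_{A+a}\Delta_{B+a})^{-3}&\text{total}\\ \hline
\text{both in $A$, or both in $B$}&1&-1&0&0\\
\text{one in $A$, one in $B$}&2&-5&3&0\\
\text{one in $A+B$, one in $a+b$}&2&-7/2&3/2&0\\
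\text{$a$ and $b$}&2&0&3&5
\end{array}
\]
The table is valid for both values of $n$, because for $n=6$ the vectors $\Delta_{A\bullet}$ and $\Delta_{B\bullet}$ count as the sixth factors of the two products.

For $n=7$ there is one more divisor, $y=y'$. Normalize $\varpi$ to have polar part $dw/(w-y)(w-y')$. Then $\kappa_2=1/(y-y')$, the factor $\fw$ is a unit, and $\fj$ has order $y-y'$. So $\fb$ has order $(y-y')^5$ and no pole. This proves the formula.

By Cramer's rule, the maximal minors of $W\to H^0(K|_A)$ form a vector $\tau u$, where $\tau$ is holomorphic on $X_7$ or $X_6'$ and invertible where $h^0(A)=1$. Define $\tilde\tau$ in the same way for $B$. Let $f$ and $\tilde f$ be $u$ and $v$ regarded as sections of $K-A$ and $K-B$. Then
\begin{equation}\label{cramer}
d(A+x)=\tau f(x),\qquad d(B+x)=\tilde\tau\tilde f(x).
\end{equation}
Outside $D_+$, one of $f(a)$ and $\tilde f(b)$ is a unit, so $d_+$ divides $\tau$ or $\tilde\tau$. The same holds for $d_-$ outside $D_-$. For $n=6$, both $\tau$ and $\tilde\tau$ are units. For $n=7$, the numerator is divisible by $(\tau\tilde\tau)^6$, and $\varphi$ pulls back to a section of the dualizing sheaf of $X_7$ by adjunction. This proves the last claim.
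\end{proof}

\section{A sum over the entries of an orthogonal matrix}

By \eqref{Xi} and \eqref{sheet}, on the sheet $(a,b)$ we have
\begin{equation}\label{w}
\Xi_7\doteq\fb\,\eps^6\,w_{ab},\qquad\Xi_6\doteq\fb\,\eps^6\,w_{ab}\,u^a\wedge v^b,\qquad
w_{ab}=\frac{\prod_{a'\in J}M_{ba'}\prod_{b'\in J'}M_{b'a}}{M_{ba}^5}.
\end{equation}
The next lemma adds up the sheets. Its only input is the orthogonality of $M$.

\begin{lemma}\label{matrix}
Let $M(\eps)$ be an orthogonal $n\times n$ matrix, meromorphic in $\eps$, such that $\eps M_{ba}\to\nu_b\rho_a\neq0$. Put $\Pi=\prod_a\rho_a\prod_b\nu_b$. Then, as $\eps\to0$,
\begin{align*}
n=7:&& w_{ab}&\sim\Pi\,\eps^{-7}M_{ba}^2,&\sum_{a,b}w_{ab}&\sim70\,\Pi\,\eps^{-7};\\
n=6:&& w_{ab}\,u^a\wedge v^b&\sim\Pi\,\eps^{-7}M_{ba}^2\;\nu\wedge\rho,&\sum_{a,b}w_{ab}\,u^a\wedge v^b&\sim54\,\Pi\,\eps^{-7}\,\nu\wedge\rho .
\end{align*}
\end{lemma}

\begin{proof}
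Write $M_{ba}=\eps^{-1}\nu_b\rho_a(1+\xi_{ba})$ with $\xi_{ba}=O(\eps)$, and put $\langle F\rangle=\sum_{a,b}\rho_a^2\nu_b^2F_{ba}$. Orthogonality of the rows says that
\begin{equation}\label{rows}
\sum_a\rho_a^2(1+\xi_{ba})(1+\xi_{b'a})=\eps^2\delta_{bb'}/\nu_b^2 .
\end{equation}
Taking $b=b'$, and doing the same for the columns, we find
\begin{equation}\label{small}
\sum_a\rho_a^2=\sum_b\nu_b^2=0,\qquad\sum_a\rho_a^2\,\xi_{ba}=O(\eps^2),\qquad\sum_b\nu_b^2\,\xi_{ba}=O(\eps^2).
\end{equation}
Multiply \eqref{rows} by $\nu_{b'}^2$ and sum over $b'$. By \eqref{small}, the result is $\langle\xi\rangle=\eps^2+O(\eps^3)$. Next take $b=b'$, multiply by $\nu_b^2$ and sum over $b$. This gives $2\langle\xi\rangle+\langle\xi^2\rangle=n\eps^2$, so that $\langle\xi^2\rangle=(n-2)\eps^2+O(\eps^3)$.

Let $F_a=F+O(\eps)$ and $G_b=G+O(\eps)$ be scalars, or vectors multiplied by the wedge product. We have $(1+\xi)^{-5}=1-5\xi+15\xi^2+O(\eps^3)$. By \eqref{small}, $\langle F_aG_b\,\xi\rangle=FG\langle\xi\rangle+O(\eps^3)$. Therefore
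\begin{equation}\label{avg}
\big\langle F_aG_b(1+\xi_{ba})^{-5}\big\rangle=\Big(\sum_a\rho_a^2F_a\Big)\Big(\sum_b\nu_b^2G_b\Big)+\big(15(n-2)-5\big)\eps^2FG+O(\eps^3).
\end{equation}
Put $s_a=\prod_{b'}(1+\xi_{b'a})$ and $t_b=\prod_{a'}(1+\xi_{ba'})$. Then
\[
w_{ab}=\Pi\,\eps^{5-2n}(\rho_a\nu_b)^{n-5}\,s_at_b\,(1+\xi_{ba})^{-5}.
\]
In both cases the term to be summed is $\Pi\eps^{-9}\rho_a^2\nu_b^2F_aG_b(1+\xi_{ba})^{-5}$ for the following $F_a,G_b$. This also gives the stated behavior of the individual terms.

For $n=7$, take $F_a=s_a$ and $G_b=t_b$. Both sums on the right of \eqref{avg} are $O(\eps^2)$ by \eqref{small}. The coefficient is $75-5=70$.

For $n=6$, take $F_a=\eps s_au^a/\rho_a$ and $G_b=\eps t_bv^b/\nu_b$, so that $F=\nu$ and $G=\rho$. The $J$-part of $\sum\rho_a^2F_a$ is $\eps\rho+O(\eps^2)$, and its $J'$-part is $O(\eps^2)$ by \eqref{small}. Similarly $\sum\nu_b^2G_b=\eps\nu+O(\eps^2)$. The first term of \eqref{avg} is thus $-\eps^2\,\nu\wedge\rho+O(\eps^3)$. The coefficient is $60-5-1=54$.
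\end{proof}

\section{The two residues}

Lemma~\ref{matrix} describes the sum over solutions at general points of the boundary. To get a statement in homology, we must show that nothing is contributed by the places where solutions collide.

Let $X$ be a reduced local complete intersection of dimension $m$, with dualizing sheaf $\omega_X$. A section of $\omega_X$ defines a closed current, and so a class in $H^{\BM}_m(X)$. By Proposition~\ref{poles}, we obtain by push-forward a class $[\Omega_7]\in H_9^{\BM}(N_7)$, and a class $[\Omega_6]$ on $U\cap N_6$. Let $D\subset X$ be closed of pure codimension one. A \emph{polar part} along $D$ is a section of the local cohomology sheaf $\mathcal H^1_D(\omega_X)$. We use three standard facts \cite{Har,HL,Bar}.
\begin{enumerate}
\item[(R1)] A polar part is determined by its germs at the generic points of $D$. Given germs define a polar part as soon as they do so at all points of codimension two in $X$. Both statements follow from the exactness of the Cousin complex of $\omega_X$.
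\item[(R2)] A polar part has a closed residue current supported on $D$, and hence a residue class in $H^{\BM}_{m-1}(D)$. For the polar part of a form on $X\setminus D$, this is the boundary of the class of the form, divided by $2\pi i$. For a simple pole along a reduced Cartier divisor, it is the class of the Poincar\'e residue.
\item[(R3)] Under a generically finite map which is finite on $D$, the trace of a polar part is a polar part, and its residue current is the direct image of the original one.
\end{enumerate}
In this section we delete the part of the boundary of $X_7$ that does not lie over $U\cap N_6$, and the part of the boundary of $X_6'$ that does not lie over $N_5^\circ$. For $n=6$ we regard $D_\pm$ as subsets of $\cC_6$. Then $\pi_\pm\colon D_\pm\to H_n^\circ$ is finite in both cases.

\begin{lemma}\label{split}
The polar part of $\Xi_n$ is the sum of a polar part along $D_+$ and a polar part along $D_-$.
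\end{lemma}

\begin{proof}
Call a point of $D_+\cap D_-$ good if $h^0(A)=h^0(B)=1$ and $f$ does not vanish on the divisor $a+b$. At a good point $f(a)=f(b)=0$, so $a=b$ is a simple zero of $f$. By \eqref{cramer}, $d_+-d_-$ is a unit times $a-b$. Therefore
\[
(a-b)^5\in(d_+^3,\,d_-^3),
\]
and Proposition~\ref{poles} shows that the polar part splits near this point.

For $n=6$ all points are good, by \eqref{gcd}. Let $n=7$. If $f$ vanishes on $a+b$, then $B-y-y'\sim K-A-a-b$ is effective. Since $y\notin B$, this forces $h^0(B)=2$. The same argument applies to $\tilde f$ and $A$. So at a point which is not good, either $h^0(A)=h^0(B)=2$, or $a=b$ and one of $h^0(A)$, $h^0(B)$ is $2$. Now $D_+$ injects into $\cC_7$, so by Lemma~\ref{dim} these points have codimension at least three in $X_7$. We conclude by (R1).
\end{proof}

\begin{prop}\label{trace}
The trace under $\pi_\pm$ of the polar part of $\Xi_n$ along $D_\pm$ is a simple pole along $H_n^\circ$. Its Poincar\'e residue is $\pm70\,\Omega_6$ for $n=7$ and $\pm54\,\Xi_5$ for $n=6$, with the same sign for $D_+$ and $D_-$. In particular, $\Xi_5$ is holomorphic on $H_6^\circ$. Where $Q$ is reduced,
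\begin{equation}\label{Xi5}
\Xi_5\doteq\Pi\;(\nu\wedge\rho)\;\Res\frac{\fb}{\eps}.
\end{equation}
\end{prop}

\begin{proof}
By (R1) and (R3), it is enough to work at a general point of $H_n^\circ$. Compare \eqref{leading} with \eqref{w}, using the behavior of the individual terms in Lemma~\ref{matrix}. This shows that the root of unity in \eqref{w} is the same on all sheets. It also identifies $\Omega_6$ with $\Pi\Res(\fb/\eps)$ up to that root of unity, and it gives \eqref{Xi5}. The sums in Lemma~\ref{matrix} now say that adding the sheets replaces the factor $M_{ba}^2$ in \eqref{leading} by $70$ or by $54$.
\end{proof}

Fix a Hermitian metric on $H^0(K)$, and let $\Phi=\partial\bar\partial\log|\varpi|^2$, a nonzero multiple of the Fubini--Study form of $|K|$. Our two $\Aff^2$-bundles have smooth sections, given by $u,v\perp\varpi$. Along them $r=-\langle u_0,\varpi\rangle/|\varpi|^2$, so $\bar\partial r=\pm\iota_u\Phi$, and likewise $\bar\partial\tilde r=\pm\iota_v\Phi$. Let $\chi$ be the $(0,2)$-form on $|K|$ with values in $\bigwedge^2T^*_{|K|}$ defined by $\chi(u\wedge v)=\iota_u\Phi\wedge\iota_v\Phi$. It is smooth and $\bar\partial$-closed. Since $\Xi_6$ and $\Xi_5$ have top holomorphic degree,
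\begin{equation}\label{section}
\Omega_n\text{ restricts on the smooth section to }\langle\Xi_n,\chi\rangle\qquad(n=6,5).
\end{equation}

\begin{prop}\label{residues}
We have $\partial[\Omega_7]=\pm140\,[\Omega_6]$ on $U\cap N_6$, and $\partial[\Omega_6]=\pm108\,[\Omega_5]$ on $N_5^\circ$.
\end{prop}

\begin{proof}
The map $\partial$ commutes with proper push-forward and with restriction to open sets. So we may compute on $X_n$, where by Proposition~\ref{poles} only $D_+\cup D_-$ contributes. On $D_\pm$, the map from the boundary of $X_7$ to $N_6$ factors through $\pi_\pm$. By Lemma~\ref{split}, (R2), (R3) and Proposition~\ref{trace}, each of $D_+$ and $D_-$ contributes $\pm70[\Omega_6]$, with equal signs.

For the second residue, note that $\cC_6$ is smooth near $D_\pm$. Indeed $\cP_6$ is smooth, and $J$ and $J'$ move independently in base point free pencils. The smooth sections are deformation retracts of the $\Aff^2$-bundles and are compatible with the boundary map. So we may replace $\Omega_6$ and $\Omega_5$ by the forms \eqref{section}. The form $\chi$ is smooth, $\bar\partial$-closed and pulled back from $|K|$. Hence pairing with it commutes with taking residue currents and direct images, and preserves closedness. As before, each of $D_+$ and $D_-$ contributes $\pm54[\langle\Xi_5,\chi\rangle]$, with equal signs.
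\end{proof}

\section{The vacuum class and the seven-loop residue}

Since $N_5^\circ$ is smooth, $H_7^{\BM}(N_5^\circ)$ is its de Rham cohomology in degree $7$.

\begin{prop}\label{vacuum}
There is a nonzero holomorphic three-form $\gamma$ on the projective threefold $\Sigma$ such that $[\Omega_5]=\pm\frac12[\gamma\wedge\Phi^2]$. This class is not zero.
\end{prop}

\begin{proof}
By \eqref{spinors}, the tangent vectors $u$ and $v$ of $|K|$ span the tangent plane to the fiber $|L|\times|K-L|$ of $H_6^\circ\to\Sigma^\circ$. So $\Xi_5$ is a holomorphic section of $K_{H_6}\otimes\bigwedge^2T_{H_6/\Sigma}$, which is the pull-back of $K_\Sigma$. The fibers are compact, so $\Xi_5$ comes from a holomorphic three-form $\gamma$ on $\Sigma^\circ$. It is nonzero by \eqref{Xi5}.

We claim that $\gamma$ extends to $\Sigma$. The right side of \eqref{Xi5} is holomorphic at every point of $H_6$ with $Q$ reduced, whether or not the pencils have base points. Indeed, at such a point $\fb$ is holomorphic, $\eps$ is a coordinate, and $\eps M$ is holomorphic of rank one. Hence $\gamma$ is holomorphic at $L$ as soon as $|L|+|K-L|$ contains a reduced divisor. Each pencil has at most one base point, so this fails only if they have a common base point $x$. In that case $L=L'+x$ with $L'\in W^1_5$, and the net $|K-L'|$ is ramified at $x$. Such $L$ form a set of dimension at most one. The claim follows from Hartogs' theorem.

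Let $e_1,e_2$ be a local frame of $T_{H_6/\Sigma}$, with dual forms $e^1,e^2$. Modulo $(1,0)$-forms from $\Sigma$ we have $\Phi=\sum_je^j\wedge\iota_{e_j}\Phi$. Therefore $\langle\Xi_5,\chi\rangle=\pm\frac12\gamma\wedge\Phi^2$, and the formula follows from \eqref{section}.

The hyperplane class of $|K|$ has bidegree $(1,1)$ on each fiber. So integration over the fibers sends $[\Omega_5]$ to a nonzero multiple of $[\gamma]\in H^3(\Sigma^\circ)$. The kernel of $H^3(\Sigma)\to H^3(\Sigma^\circ)$ consists of classes supported on a divisor, and these have no component of type $(3,0)$ \cite{Del}. Hence $[\gamma]\neq0$ on $\Sigma^\circ$.
\end{proof}

\begin{theorem}\label{main}
Let $C$ be a general curve of genus seven, and let $s^8\,\Omega$ be the supergravity integrand on $C$ for forward scattering in four dimensions, summed over all spin structures. Its ultraviolet residue is
\[
\partial\partial[s^8\,\Omega]=\pm\,15120\;s^8\,[\Omega_{\mathrm{vac}}]\in H^7(N_5^\circ),
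\]
and this class is not zero.
\end{theorem}

\begin{proof}
The open set $U$ contains all boundary points of $\bar N_6$ over $N_5^\circ$. So the two formulas of Proposition~\ref{residues} may be composed, and $140\cdot108=15120$. The class is nonzero by Proposition~\ref{vacuum}.
\end{proof}

\begin{rem}
In genus $g$, Theorem~\ref{spin} leads to the first case of \eqref{Xi} with the exponent $g-4$ in place of $3$. The first two orders of the pole again cancel in the sum over sheets, by \eqref{small}. So the sum has a pole of order at most $g-6$, and none for $g\le6$. This agrees with the expected finiteness of $N=8$ supergravity through six loops.
\end{rem}

\begin{rem}\label{lower}
The following numerical observation is not used above. The counterterm $D^8R^4$ is logarithmic at $L$ loops in dimension $D=2+14/L$. Put $x=(D-2)L^2+(D^2-19D+66)L$. Up to an affine change, this is the eigenvalue of the U-duality Laplacian of \cite{GRV} on the $L$-loop power of the string coupling. For $L=4,5,7$, the values of $x(x-32)$ are
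\[
-9\cdot23,\qquad 64\cdot629/25,\qquad 140\cdot108 .
\]
The four- and five-loop divergences found by Feynman integration have the coefficients $23/2$ and $16\cdot629/25$ \cite{B12,B18}, and the last value is the one in Theorem~\ref{main}. This suggests one formula for all $L\ge4$. We have not proved it for $D\neq4$.
\end{rem}

\end{document}
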